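\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\dn}{{\downarrow}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Universal Source Coding for Distributions\\ Monotonic in an Arbitrary Partial Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the cost of universal compression when only a partial order on the symbol probabilities is known. For every partial order on $k$ symbols and every sequence length $n$, both the average and the individual minimax redundancy equal one combinatorial parameter of the order, up to a factor $O(\log^5(nk))$. It follows that the order restricted maximum likelihood estimator is minimax up to this factor for every partial order, and that it yields a nearly optimal sequential code running in polynomial time. The same method shows that bounded isotonic least squares regression is nearly minimax on every directed acyclic graph. For the coordinatewise order on $\{1,\ldots,m\}^d$, $d\ge2$, we find the exact order $n^{1-1/d}\log m$ of the average redundancy for large $m$, and show that it is $o(n)$ if and only if $\log m=o(n^{1/d})$. The proof settles the critical case of the entropy of multivariate monotone functions, which Gao and Wellner left open.

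{\bf Index Terms}: monotonic distributions, partial orders, universal compression, average redundancy, individual redundancy, large alphabets, isotonic regression.
\end{abstract}

\section{Introduction}

A universal code must compress the output of a source about which only membership in some class is known. Its excess length is measured either on average \cite{davisson}, or for each individual sequence against the best source in the class \cite{shtarkov}. For memoryless sources without further structure, the excess per symbol does not vanish when the alphabet is as large as the sequence, and no universal code exists on an infinite alphabet \cite{kieffer}. Compression over large alphabets therefore depends on side information.

One natural kind of side information is the order of the probabilities. Foster, Stine and Wyner \cite{fsw} studied block codes for monotonic distributions on the integers. Shamir \cite{shamir} showed that a known total order reduces the average redundancy to $n^{1/3+o(1)}$ on large alphabets of size $O(n)$. He also treated fast decaying distributions, and obtained a bound of order $\sqrt n\log^2n$ for arbitrary individual sequences over such alphabets. Later work covers much larger alphabets and multimodal distributions \cite{ajos}, precise asymptotics \cite{dss}, and online prediction \cite{hwr}. All of it concerns linearly ordered alphabets.

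The applications that motivate \cite{shamir}, namely lists of names, counts of species and image residuals, rarely supply a total order. We may know that a common name is more frequent than a rare one without being able to compare two rare names. For a vector of residuals we may know only that probability decreases in each coordinate. The underlying question is how much an arbitrary collection of comparisons is worth. A total order gives $n^{1/3}$, and the empty order gives no compression.

The corresponding statistical problem is estimation under a partial order \cite{rwd}, where minimax theory has concentrated on chains and grids. For grids, Biau and Devroye \cite{bd} found the $L^1$ risk of density estimation, and Gao and Wellner \cite{gw} found the metric entropy except in a critical case. Least squares is minimax on grids up to logarithmic factors \cite{cgs,hwcs}, and Han \cite{han} obtained related optimality results for classes built from sets. Risk bounds on general graphs are given in \cite{hwcs,dz}. To our knowledge, matching upper and lower bounds for an arbitrary order were not known, in either coding or estimation.

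The main contribution of this paper is such a pair of bounds. We define a combinatorial parameter $\Phi_n$ of a partial order on $k$ symbols, and prove that the average and individual minimax redundancies satisfy
\begin{equation}\label{main}
\frac{\Phi_n-1}{100}\le R_n\le\hat R_n\le C\,\Phi_n\log_2^5(4nk),
\end{equation}
where $C$ is an absolute constant. Thus the two redundancies are always within logarithmic factors of each other. For general classes, even convex ones, they can be far apart \cite{bgg,mourtada}. As a consequence, maximum likelihood (ML) is nearly minimax under every order restriction, and it gives an efficient code. For multidimensional alphabets we also remove the logarithmic slack from the average redundancy.

Section~\ref{sec:not} defines $\Phi_n$. Sections~\ref{sec:low} and~\ref{sec:up} prove the two halves of \eqref{main}. Section~\ref{sec:ml} treats ML coding and estimation. Section~\ref{sec:ex} gives examples, including the exact result for multidimensional alphabets.

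\section{Notation and Definitions}\label{sec:not}

Let $\Sigma$ be an alphabet of size $k$ with a partial order $\preceq$. Subsets carry the induced order. A function $f$ is \emph{monotonic} if $x\preceq y$ implies $f(x)\ge f(y)$. An \emph{ideal} is a set whose indicator is monotonic. The class of monotonic distributions on $\Sigma$ is $\M$, and $p^n$ is the law of $n$ independent symbols drawn from $p$.

Redundancies are in nats for the whole sequence, and integer length constraints are ignored. The \emph{average} and \emph{individual} minimax redundancies are
\[
R_n=\min_Q\sup_{p\in\M}D(p^n\|Q),\qquad
\hat R_n=\min_Q\max_{x^n}\sup_{p\in\M}\ln\frac{p^n(x^n)}{Q(x^n)}=\ln\sum_{x^n}\sup_{p\in\M}p^n(x^n).
\]
The last equality is Shtarkov's \cite{shtarkov}. We have $R_n\le\hat R_n\le n\ln k$. We write $\|\cdot\|$ for the Euclidean norm, and $H^2(p,q)=\|\sqrt p-\sqrt q\|^2$, so that $H^2(p,q)\le D(p\|q)$. Positive constants $c,C$ may change from line to line and are absolute unless stated otherwise. We put $\Lambda=\log_2(4nk)$.

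The \emph{components} of a set $S\subseteq\Sigma$ are the connected components of the graph on $S$ that joins comparable elements. For $A\subseteq\Sigma$ and an integer $s\ge1$, let
\[
v_s(A)=\max\{|S|:\ S\subseteq A,\ \text{every component of $S$ has at most $s$ elements}\}.
\]
Thus $v_1(A)$ is the size of a largest antichain of $A$. The quantity $v_s(A)$ is nondecreasing in $A$. Trimming each component to at most $s$ elements shows that
\begin{equation}\label{trim}
v_s(A)\le v_{s'}(A)\le (s'/s)\,v_s(A),\qquad s\le s'.
\end{equation}
A \emph{height function} is a monotonic map $h:\Sigma\to\{0,1,2,\ldots\}$, and the sets $h^{-1}(j)$ are its \emph{levels}. Our parameter is
\begin{equation}\label{phi}
\Phi_n=\max\Big\{\frac1s\sum_{j\ge1}v_s\big(h^{-1}(j)\big):\ s\ge1,\ h\text{ a height function},\ \sum_xh(x)^2\le ns\Big\}.
\end{equation}
It is nondecreasing in $n$, and $1\le\Phi_n\le\min\{n,k\}$.

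To read \eqref{phi}, think of $h(x)^2/s$ as the expected number of occurrences of $x$. Raising the height by one on $s$ symbols is then a change that is just detectable. Different components within a level can be raised independently. So $\Phi_n$ counts independent detectable parameters, all of the same size.

\section{Lower Bounds}\label{sec:low}

\begin{theorem}\label{thm:low}
For every partial order and every $n$, $R_n\ge(\Phi_n-1)/100$. Moreover, every estimator $\tilde p$ based on $n$ symbols satisfies
$\sup_{p\in\M}E_pH^2(p,\tilde p)\ge(\Phi_n-1)/(100n)$.
\end{theorem}

The proof places a cube inside $\M$ and applies Assouad's argument \cite{assouad}. We state this step separately, since Section~\ref{sec:ex} uses it again.

\begin{lemma}\label{lem:cube}
Let $u_1,\ldots,u_M$ be functions with disjoint supports and $\|u_i\|\le1$. Suppose that for every $\sigma\in\{0,1\}^M$ the function $f_\sigma=f+\sum_i\sigma_iu_i$ is nonnegative and monotonic, with $\|f_\sigma\|^2\le4n$. Then both bounds of Theorem~\ref{thm:low} hold with $\sum_i\|u_i\|^2$ in place of $\Phi_n$.
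\end{lemma}

\begin{proof}
Fix a minimal element $x_0$. If $x_0$ lies in the support of some $u_i$, discard that $u_i$. This reduces $\sum_i\|u_i\|^2$ by at most one. Put $p_\sigma(x)=f_\sigma(x)^2/(16n)$ for $x\ne x_0$, and give the remaining mass, which is at least $3/4$, to $x_0$. Then $p_\sigma\in\M$.

Let $\sigma,\sigma'$ differ only in coordinate $i$. The support of $u_i$ contributes $\|u_i\|^2/(16n)$ to $H^2(p_\sigma,p_{\sigma'})$. The masses at $x_0$ differ by at most $\|u_i\|\,\|f_\sigma+f_{\sigma'}\|/(16n)\le1/(4\sqrt n)$, so $x_0$ contributes at most $1/(48n)$. Hence $H^2(p_\sigma,p_{\sigma'})\le1/(12n)$. The total variation distance between $p_\sigma^t$ and $p_{\sigma'}^t$ is therefore at most $12^{-1/2}<0.3$ for all $t\le n$.

Let $\tilde p$ be an estimator based on $t\le n$ symbols. On the support of $u_i$, its squared errors against $\sqrt{p_\sigma}$ and $\sqrt{p_{\sigma'}}$ add up to at least $\|u_i\|^2/(32n)$. For uniformly distributed $\sigma$ it follows that
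\[
E\,H^2(p_\sigma,\tilde p)\ge\sum_i\frac{1-0.3}{2}\cdot\frac{\|u_i\|^2}{32n}\ge\frac1{100n}\sum_i\|u_i\|^2 .
\]
For the redundancy, apply this bound to each term of $D(p^n\|Q)=\sum_{t=0}^{n-1}E_pD(p\|Q(\cdot|X^t))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Take $s$ and $h$ attaining \eqref{phi}. In each positive level choose a set attaining $v_s$, and let $B_1,\ldots,B_M$ be the components of these sets. Define
\[
\bar B_i=\{x:\ b\preceq x\preceq b'\text{ for some }b,b'\in B_i\}.
\]
This set lies in the level of $B_i$. If $x\in\bar B_i$ and $y\in\bar B_{i'}$ are in the same level and $x\preceq y$, then an element of $B_i$ lies below an element of $B_{i'}$, so $i=i'$. In particular the sets $\bar B_i$ are disjoint.

Let $U$ consist of the symbols that lie below an element of $\bigcup_iB_i$ in their own level but belong to no $\bar B_i$. Put
\[
f=s^{-1/2}(h+\one_U),\qquad u_i=\max\{s,|\bar B_i|\}^{-1/2}\,\one_{\bar B_i}.
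\]
Then $|B_i|/s\le\|u_i\|^2\le1$, so $\sum_i\|u_i\|^2\ge\Phi_n$. Also $f_\sigma\le2h/\sqrt s$, so $\|f_\sigma\|^2\le4n$.

It remains to check monotonicity. Let $x\preceq y$. The increment $f_\sigma-h/\sqrt s$ lies in $[0,s^{-1/2}]$, which settles the case $h(x)>h(y)$. Suppose $h(x)=h(y)$. If $y\in U$, then $x\in U$, since $x\in\bar B_i$ would force $y\in\bar B_i$. If $y\in\bar B_i$, then $x\in U\cup\bar B_i$. Otherwise the increment at $y$ is zero. In each case $f_\sigma(x)\ge f_\sigma(y)$, and Lemma~\ref{lem:cube} applies.
\end{proof}

\section{Upper Bounds for Individual Sequences}\label{sec:up}

\begin{theorem}\label{thm:up}
For every partial order and every $n$, $\hat R_n\le C\Phi_n\Lambda^5$.
\end{theorem}

No assumption is made on the sequence, and its empirical distribution need not be monotonic. Some logarithmic factor is necessary: for $k=2$ we have $\Phi_n\le2$, while $R_n$ grows like $\frac12\ln n$. We do not claim that the exponent $5$ is optimal.

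The proof has three parts. First, we show that every ideal is determined by a few of its elements, apart from a small set that can be recognized from those elements. Second, we use this fact to describe a source by successive halving of its values. Third, we bound the cost of what the description leaves undetermined.

\subsection{Short Descriptions of Ideals}

Throughout this subsection $A\subseteq\Sigma$, and $\dn x=\{y\in A:y\preceq x\}$. The first lemma uses the device of keeping the points that are hit exactly once by a random set, as in \cite{vv,talagrand}. The second is a greedy container argument in the manner of Kleitman and Winston \cite{kw}.

\begin{lemma}\label{lem:sparse}
If $|\dn x|\le s$ for every $x\in A$, then $|A|\le22\Lambda\,v_s(A)$.
\end{lemma}

\begin{proof}
There are at most $s|A|$ pairs $y\preceq x$ in $A$. So the set $A'$ of elements with at most $2s$ elements of $A$ above them has $|A'|\ge|A|/2$. Choose $i$ uniformly from $\{1,\ldots,\lfloor\log_2k\rfloor+1\}$, and then mark each element of $A'$ independently with probability $\rho=2^{-i}$. Let $S$ be the set of $x\in A'$ for which $\dn x$ contains exactly one marked element.

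For $x\in A'$ let $a=|\dn x\cap A'|$. One value of $i$ gives $1/2\le a\rho<1$, and for that value
\[
\Pr(x\in S)=a\rho(1-\rho)^{a-1}\ge1/(2e).
\]
Hence $|S|\ge|A|/(4e\Lambda)$ for some outcome. Two comparable elements of $S$ lie above the same marked element. Each component of $S$ thus lies above a single element of $A'$, and so has at most $2s$ elements. By \eqref{trim}, $v_s(A)\ge|A|/(8e\Lambda)$.
\end{proof}

For $T\subseteq A$ and an integer $s\ge1$, define
\[
I(T)=\bigcup_{x\in T}\dn x,\qquad D(T)=\{x\in A\setminus I(T):\ |\dn x\setminus I(T)|<s\}.
\]
Note that $D(T)$ is empty if $s=1$.

\begin{lemma}\label{lem:cont}
For every $T$, $|D(T)|\le22\Lambda\,v_s(A)$. Every ideal $U$ of $A$ contains a set $T$ such that
\[
I(T)\subseteq U\subseteq I(T)\cup D(T),\qquad |T|\le44\Lambda^2\,v_s(U)/s .
\]
\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{lem:sparse} applied to $D(T)$. For the second, start with $T=\emptyset$, and call $|\dn x\setminus I(T)|$ the gain of $x$. While some $x\in U$ has gain at least $s$, add to $T$ an element of $U$ with the largest gain. When this stops, both inclusions hold.

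The successive gains do not increase, and they fall into at most $\Lambda$ ranges $[g,2g)$ with $g=2^is$. Suppose that $t$ steps have gains in $[g,2g)$. Let $E=U\setminus I(T)$ just before the first of these steps. Then $|E|\ge tg$, and each element of $E$ has fewer than $2g$ elements of $E$ below it. Lemma~\ref{lem:sparse} and \eqref{trim} give
\[
tg\le22\Lambda\,v_{2g}(U)\le44\Lambda\,(g/s)\,v_s(U).
\]
Summing over the ranges proves the bound on $|T|$.
\end{proof}

\subsection{Describing a Source}\label{sec:desc}

Write $\Phi=\Phi_n$. If $\Phi>n/(40\Lambda)$, Theorem~\ref{thm:up} follows from $\hat R_n\le n\ln k$. We therefore assume that
\begin{equation}\label{small}
\Phi\le n/(40\Lambda).
\end{equation}
For a family $\G$ of nonnegative functions on a finite set, define the Poisson version of Shtarkov's sum,
\[
S(\G)=\sum_\omega\ \sup_{\lambda\in\G}\ \prod_xe^{-\lambda(x)}\frac{\lambda(x)^{\omega(x)}}{\omega(x)!},
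\]
where $\omega$ runs over all count vectors. This sum is subadditive under unions of families. If the set is partitioned, $S(\G)$ is at most the product of the sums for the restrictions of $\G$ to the parts.

From now on $\G$ is the family of monotonic $\lambda\ge0$ on $\Sigma$ with $\sum_x\lambda(x)\le n$. Keeping only $\lambda=np$ and count vectors of total $n$ gives $S(\G)\ge e^{\hat R_n}e^{-n}n^n/n!$. Hence
\begin{equation}\label{depoisson}
\hat R_n\le\ln S(\G)+C\Lambda .
\end{equation}

Fix $\lambda\in\G$ and let $f=\sqrt\lambda$. For each $\gamma\in\{2^i:i\in\mathbb Z\}$ put
\[
h_\gamma=\lfloor f/\gamma\rfloor,\qquad s(\gamma)=\max\{1,16/\gamma^2\}.
\]
Then $h_\gamma$ is a height function with $\sum_xh_\gamma(x)^2\le n/\gamma^2\le ns(\gamma)$. By \eqref{phi},
\begin{equation}\label{budget}
\sum_{j\ge1}v_{s(\gamma)}\big(h_\gamma^{-1}(j)\big)\le s(\gamma)\,\Phi .
\end{equation}

We describe $f$ in stages, halving $\gamma$ each time. At the start of stage $\gamma$, the decoder knows a set of \emph{active} symbols and the values of $h_\gamma$ on that set. The first stage has $\sqrt n<\gamma\le2\sqrt n$, so that $h_\gamma=0$, and all symbols are active. In stage $\gamma$ let $s=s(\gamma)$, and let $A_j$ be the set of active symbols with $h_\gamma=j$.

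\emph{Positive levels.} For each $j\ge1$, apply Lemma~\ref{lem:cont} in $A_j$ to the ideal $\{x\in A_j:f(x)\ge(j+\frac12)\gamma\}$. This gives a set $T_j$, and we put $F_{\gamma,j}=D(T_j)$. By \eqref{budget}, the union of the sets $T_j$ has at most $44\Lambda^2\Phi$ elements. This union determines every $T_j$.

\emph{Level zero.} Apply Lemma~\ref{lem:cont} in the whole of $\Sigma$ to the ideal $U=\{f\ge\gamma/2\}$. This gives a set $T_0$, and we put $F_{\gamma,0}=D(T_0)\cap A_0$. Since $|U|\le4n/\gamma^2\le ns/4$, the height function $\one_U$ is admissible in \eqref{phi}. Thus $v_s(U)\le s\Phi$ and $|T_0|\le44\Lambda^2\Phi$. We claim that
\begin{equation}\label{bottom}
|D(T_0)|\le22\Lambda s\Phi .
\end{equation}
If not, let $D'$ consist of the first $\lfloor22\Lambda s\Phi\rfloor+1$ elements of $D(T_0)$ in a linear extension of the order. Since $D(T_0)$ is an ideal of $\Sigma\setminus I(T_0)$, the set $I(T_0)\cup D'$ is an ideal of $\Sigma$. By \eqref{small} it has at most $ns/4+23\Lambda s\Phi\le ns$ elements. Its indicator is therefore admissible, and $v_s(D')\le s\Phi$. Lemma~\ref{lem:sparse} now gives $|D'|\le22\Lambda s\Phi$, a contradiction.

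The encoder sends $T_0$ and $\bigcup_{j\ge1}T_j$. The symbols in the sets $F_{\gamma,j}$, $j\ge0$, become inactive. Every other $x\in A_j$ has $h_{\gamma/2}(x)=2j+1$ if $x\in I(T_j)$, and $h_{\gamma/2}(x)=2j$ otherwise. So the next stage can begin. No symbol remains active after the first stage with $s>k$, and hence there are at most $C\Lambda$ stages.

Call the set of all $\lambda\in\G$ with a given description a \emph{cell}. There are at most $(k+1)^t$ subsets of $\Sigma$ with at most $t$ elements. Therefore
\begin{equation}\label{cells}
\ln(\text{number of cells})\le C\Phi\Lambda^4 .
\end{equation}
A cell determines a partition of $\Sigma$ into the sets $F_{\gamma,j}$. Every member of the cell satisfies $j\gamma\le\sqrt\lambda<(j+1)\gamma$ on $F_{\gamma,j}$. These sets are empty unless $s(\gamma)\ge4$, and in that case $\gamma^2s(\gamma)=16$.

\subsection{The Cost Within a Cell}\label{sec:within}

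Fix a cell, and let $S_{\gamma,j}$ be the Poisson sum of its restriction to $F_{\gamma,j}$. On $F_{\gamma,0}$ we have $\lambda\le\gamma^2$. Dropping the factors $e^{-\lambda(x)}$ and using \eqref{bottom} gives
\begin{equation}\label{zero}
\ln S_{\gamma,0}\le\gamma^2|F_{\gamma,0}|\le C\Phi\Lambda .
\end{equation}

Now let $j\ge1$, let $F=F_{\gamma,j}$ be nonempty, and put $s=s(\gamma)$, $\mu=j^2\gamma^2$ and $\delta=2/j$. On $F$ we can write $\lambda=\mu e^g$, where $g$ is monotonic and $0\le g\le\delta$. Let $N(x)$, $x\in F$, be independent Poisson variables with mean $\mu$, and let $\xi=N-\mu$. The log likelihood ratio of $\lambda$ to $\mu$ is
\[
\langle N,g\rangle-\mu\sum_x(e^{g(x)}-1)\le\langle\xi,g\rangle .
\]
The function $g/\delta$ is a convex combination of indicators of ideals of $F$, including the empty one. Hence
\begin{equation}\label{sets}
S_{\gamma,j}\le E\max_U\exp\big(\delta\langle\xi,\one_U\rangle\big),
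\end{equation}
where $U$ runs over the ideals of $F$.

We bound \eqref{sets} by chaining with brackets, a method due to Ossiander \cite{ossiander}. Put $s_i=4^{-i}s$, and let $r\ge0$ be the largest integer with $2^r\le j$ and $s_r\ge1$. For $0\le i\le r$ let $V_i=v_{s_i}(F)/s_i$. By \eqref{trim}, $V_i$ is nondecreasing in $i$. Put $V_{r+1}=V_r$.

Given $U$, apply Lemma~\ref{lem:cont} in $F$ with parameter $s_i$, for $1\le i\le r$. This gives sets with $I_i\subseteq U\subseteq I_i\cup D_i$. As $U$ varies, the pair $(I_i,D_i)$ takes at most $\exp(C\Lambda^3V_i)$ values. Put $I_0=\emptyset$ and $D_0=F$. Then
\[
|D_i|\le22\Lambda s_iV_i,\qquad 0\le i\le r .
\]
For $i=0$ this is Lemma~\ref{lem:sparse}, since each element of $F$ has fewer than $s$ elements of $F$ below it.

Let $u_i=\one_{I_i}-\one_{I_{i-1}}$ for $1\le i\le r$, and let $u_{r+1}=\one_{D_r}$. Since $U\setminus I_r\subseteq D_r$ and $N\ge0$,
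\begin{equation}\label{chain}
\langle\xi,\one_U\rangle\le\sum_{i=1}^{r+1}\langle\xi,u_i\rangle+\mu|D_r| .
\end{equation}
For $i\le r$ the support of $u_i$ lies in $D_{i-1}\cup D_i$. So for every $i\le r+1$, the function $u_i$ is bounded by one in absolute value, has at most $C\Lambda s_iV_i$ nonzero values, and ranges over at most $\exp(C\Lambda^3V_i)$ possibilities.

Put $\beta_i=2^i\delta$. Then $\beta_i\le4$ and $\mu\beta_i^2=64/s_i$. For a fixed $u_i$,
\[
\ln E\,e^{\beta_i\langle\xi,u_i\rangle}=\mu\sum_x\big(e^{\beta_iu_i(x)}-1-\beta_iu_i(x)\big)\le C\mu\beta_i^2\|u_i\|^2\le C\Lambda V_i .
\]
H\"older's inequality with the weights $2^{-i}$, whose sum is less than one, and a union bound give
\[
\ln E\exp\Big(\delta\sum_{i=1}^{r+1}\max_{u_i}\langle\xi,u_i\rangle\Big)
\le\sum_{i=1}^{r+1}2^{-i}\ln E\max_{u_i}e^{\beta_i\langle\xi,u_i\rangle}
\le C\Lambda^3\sum_{i=0}^{r}2^{-i}V_i .
\]
The last term of \eqref{chain} vanishes if $s_r=1$. Otherwise $j<2^{r+1}$, and $\delta\mu|D_r|=2j\gamma^2|D_r|\le C\Lambda2^{-r}V_r$. We conclude that
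\begin{equation}\label{local}
\ln S_{\gamma,j}\le C\Lambda^3\sum_{i\ge0:\ 2^i\le j,\ s_i\ge1}2^{-i}\,\frac{v_{s_i}(F_{\gamma,j})}{s_i}.
\end{equation}

It remains to sum over $j$. This is the step that ties the individual redundancy to the same parameter as the average one. Fix any member of the cell, with its height functions $h_\gamma$. Then $F_{\gamma,j}\subseteq h_\gamma^{-1}(j)$, and $h_{2^i\gamma}=\lfloor2^{-i}h_\gamma\rfloor$. The levels $j\ge2^i$ of $h_\gamma$ thus merge, in groups of $2^i$, into the positive levels of $h_{2^i\gamma}$. If $s_i\ge1$, then $s(2^i\gamma)=s_i$, and \eqref{budget} gives
\begin{equation}\label{merge}
\sum_{j\ge2^i}v_{s_i}(F_{\gamma,j})\le2^i\sum_{j'\ge1}v_{s_i}\big(h_{2^i\gamma}^{-1}(j')\big)\le2^is_i\Phi .
\end{equation}
The factor $2^i$ cancels the weight $2^{-i}$ in \eqref{local}. There are at most $C\Lambda^2$ pairs $(\gamma,i)$, so \eqref{zero}, \eqref{local} and \eqref{merge} yield
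\[
\sum_{\gamma,j}\ln S_{\gamma,j}\le C\Phi\Lambda^5 .
\]
Together with \eqref{cells} and \eqref{depoisson}, this proves Theorem~\ref{thm:up}. \hfill$\Box$

\section{Maximum Likelihood Coding and Estimation}\label{sec:ml}

Let $\hat p_t$ maximize the likelihood of the first $t$ symbols over $\M$. It is the least squares monotonic fit to their empirical distribution \cite{rwd}, and it can be computed in polynomial time by minimum cuts \cite{hq}. Consider the sequential code that assigns to symbol $t+1$ the distribution
\[
q_t(x)=\frac{t\,\hat p_t(x)+1/k}{t+1},\qquad t\ge0 .
\]

\begin{theorem}\label{thm:ml}
For every partial order, every $n$ and every $p\in\M$,
\[
E_pH^2(p,\hat p_n)\le C\Phi_n\Lambda^5/n ,
\]
and the sequential code has average redundancy at most $C\Phi_n\Lambda^7$.
\end{theorem}

By Theorem~\ref{thm:low}, both bounds are optimal up to logarithmic factors. The code needs neither $n$ nor $\Phi_n$. Bounding the risk of ML by a Shtarkov sum of geometric means is an idea of Gr\"unwald and Mehta \cite{gm}. It is especially simple here, because these means stay in $\M$.

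\begin{proof}
Let $p^n(x^n)>0$, and put $\rho=\sum_x\sqrt{p(x)\hat p_n(x)}=1-H^2(p,\hat p_n)/2$. The distribution $q=\sqrt{p\hat p_n}/\rho$ belongs to $\M$. Since $\hat p_n$ maximizes the likelihood, $p^n(x^n)\rho^{-n}\le q^n(x^n)$. Summing over $x^n$ gives
\[
E_p\exp\big(nH^2(p,\hat p_n)/2\big)\le e^{\hat R_n}.
\]
Jensen's inequality and Theorem~\ref{thm:up} prove the first claim.

For the second, use the inequality $D(p\|q)\le(2+\ln\max_xp(x)/q(x))H^2(p,q)$ from \cite{bm}. By convexity, $H^2(p,q_t)\le H^2(p,\hat p_t)+2/(t+1)$. Hence
\[
E_pD(p\|q_t)\le C\Lambda(\hat R_t+1)/t,\qquad 1\le t<n .
\]
Sum over $t$, use $\Phi_t\le\Phi_n$, and add $\ln k$ for the first symbol.
\end{proof}

The method also applies to regression. Let $\Theta_V$ be the set of monotonic functions $\theta:\Sigma\to[0,V]$. We observe $Y(x)=\theta(x)+Z(x)$ for $x\in\Sigma$, where the $Z(x)$ are independent standard normal variables. Let $\hat\theta$ be the least squares estimator over $\Theta_V$, and put
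\[
\Psi_V=\max\Big\{\frac1s\sum_{j\ge0}v_s\big(h^{-1}(j)\big):\ s\ge1,\ h\text{ a height function},\ \max h\le V\sqrt s\Big\}.
\]

\begin{theorem}\label{thm:reg}
For every partial order and every $V\ge1$,
\[
\frac{\Psi_V}{25}\le\inf_{\tilde\theta}\sup_{\theta\in\Theta_V}E\|\tilde\theta-\theta\|^2\le\sup_{\theta\in\Theta_V}E\|\hat\theta-\theta\|^2\le C\Psi_V\log_2^5(4kV).
\]
\end{theorem}

Thus the near optimality of least squares, proved for grids in \cite{cgs,hwcs}, holds on every directed acyclic graph. The proof is in Appendix~\ref{ap:reg}.

\section{Examples}\label{sec:ex}

\subsection{Imprecise Rankings}

Suppose that $\Sigma=\{1,\ldots,k\}$ is a ranking that can be trusted only for symbols at least $b$ places apart. That is, $x\prec y$ when $y\ge x+b$. Then
\begin{equation}\label{band}
\Phi_n=\Theta\big(\min\{k,\ n,\ b^{2/3}n^{1/3}\}\big).
\end{equation}
Indeed, an antichain has at most $b$ elements, so $v_s\le bs$ on every level. The levels above $J$ contain at most $ns/(J+1)^2$ symbols. So $\Phi_n\le bJ+n/(J+1)^2$, and we take $J=\lfloor(n/b)^{1/3}\rfloor$. Conversely, take $s=1$ and give the first $J$ groups of $b$ symbols the heights $J,\ldots,1$. This is admissible when $bJ\le k$ and $bJ^3\le n$. If $b>\min\{n,k\}$, use one group of $\min\{n,k\}$ symbols. The case $b=1$ of \eqref{band} is the total order of \cite{shamir}. For it, Theorem~\ref{thm:up} shows that the exponent $1/3$ holds for all individual sequences.

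More realistically, rare symbols are ranked less precisely. Fix $0\le\alpha<1$, and let $x\prec y$ when $y\ge x+x^\alpha$.

\begin{corollary}
For this order and $n\le k\le n^{O(1)}$, both $R_n$ and $\hat R_n$ equal
$n^{\max\{\alpha,\,1/(3-2\alpha)\}}$ up to powers of $\log n$.
\end{corollary}

\begin{proof}
Constants here depend on $\alpha$. A symbol $x$ has at least $x/2$ symbols below it, so in level $j$ we have $x\le X=2ns/j^2$. A subset of this level with two or more components lies within distance $X^\alpha$ of two of its elements. Hence $v_s/s\le C(1+(n/j^2)^\alpha)$ on level $j$. Sum over $j\le J=\lceil n^{(1-\alpha)/(3-2\alpha)}\rceil$, and add $n/J^2$ for the higher levels. This gives the upper bound on $\Phi_n$.

For the lower bound take $s=1$. The indicator of $\{1,\ldots,n\}$ gives $\Phi_n\ge cn^\alpha$. Next, let $K=cn^{1/(3-2\alpha)}$, and cut $[K/2,K]$ into $O(K^{1-\alpha})$ intervals that are antichains. Give these intervals decreasing heights, and give the largest height also to the symbols below $K/2$. Then $\sum h^2\le CK^{3-2\alpha}\le n$, so $\Phi_n\ge cK$.
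\end{proof}

\subsection{Fast Decaying Distributions}

The escape construction of \cite{shamir} extends Theorem~\ref{thm:up} to infinite alphabets. Take any partial order on the positive integers, and let $\Phi_{n,m}$ be the parameter of its restriction to $\{1,\ldots,m\}$.

\begin{corollary}
There is one code $Q$ such that every monotonic $p$ satisfies
\[
D(p^n\|Q)\le\inf_{m\ge1}\Big\{C\Phi_{n,m}\log_2^5(4nm)+2n\sum_{x>m}p(x)\ln x\Big\}.
\]
\end{corollary}

\begin{proof}
Mix over $m$ with weights $1/(m(m+1))$. Given $m$, code the positions of the symbols exceeding $m$ by the uniform mixture of Bernoulli sources, which loses at most $\ln(n+1)$. Code each such symbol $x$ with $2\ln x$ nats, and apply Theorem~\ref{thm:up} to the remaining subsequence.
\end{proof}

\subsection{Multidimensional Alphabets}

Let $\Sigma=\{1,\ldots,m\}^d$ with the coordinatewise order. Here the average redundancy can be found up to a constant factor, even for exponentially large alphabets.

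\begin{theorem}\label{thm:grid}
Fix $d\ge2$ and $\varepsilon>0$. For all large $n$ and all $m$ with $n^{1/d+\varepsilon}\le m\le\exp(n^{1/d})$,
\[
c\,n^{1-1/d}\ln m\le R_n\le C\,n^{1-1/d}\ln m ,
\]
where the constants depend on $d$ and $\varepsilon$. In particular, $R_n=o(n)$ if and only if $\ln m=o(n^{1/d})$.
\end{theorem}

The upper bound needs a sharp entropy estimate. Let $\mathcal F_d$ be the class of monotonic functions from $[0,1]^d$ to $[0,1]$. Let $N_{[\,]}(\epsilon,q)$ be the least number of pairs $(\underline g,\bar g)$ with $\|\bar g-\underline g\|_{L^q}\le\epsilon$ such that every member of $\mathcal F_d$ lies between the functions of some pair.

\begin{theorem}\label{thm:ent}
For $d\ge2$, $d/(d-1)\le q<\infty$ and $0<\epsilon\le1$,
\[
\ln N_{[\,]}(\epsilon,q)\le C_{d,q}\,\epsilon^{-q(d-1)} .
\]
\end{theorem}

For $q>d/(d-1)$ this is a theorem of Gao and Wellner \cite{gw}, who also proved the matching lower bound. In the critical case $q=d/(d-1)$ their bracketing bound has an extra logarithmic factor, which they expected to be unnecessary. The case $d=q=2$, which is the one needed for bivariate distributions, was left open there even for ordinary covering numbers. Theorem~\ref{thm:ent} is proved in Appendix~\ref{ap:ent}.

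\begin{proof}[Proof of Theorem~\ref{thm:grid}]
The redundancy is nondecreasing in $m$. This yields the last assertion from the bounds, and it allows us to assume that $m=2^a-1$. Following the dyadic decompositions of \cite{birge,bd}, cut $\Sigma$ into $K=a^d$ boxes, each a product of intervals $[2^i,2^{i+1})$. Note that $K\le Cn$.

\emph{Upper bound.} Let $p\in\M$, and let $x_B=(2^{i_1},\ldots,2^{i_d})$ be the least element of a box $B$. The sets $\Sigma\cap\prod_l(2^{i_l-1},2^{i_l}]$ are disjoint for different $B$. Each lies below its $x_B$ and has at least $2^{-d}|B|$ elements. Hence $\sum_B|B|p(x_B)\le2^d$. The integers $n_B=\lfloor n|B|p(x_B)\rfloor+1$ therefore satisfy $\sum_Bn_B\le Cn$. Describe each of them with $2\ln(n_B+1)$ nats.

Put $\lambda=np$, and identify the symbols of $B$ with congruent cells of $[0,1]^d$. Then $g=(|B|\lambda/n_B)^{1/2}$ belongs to $\mathcal F_d$. Apply Theorem~\ref{thm:ent} with $q=2$ and $\epsilon^2=n_B^{-1/d}$, and replace the upper function by its infimum on each cell. With $Cn_B^{1-1/d}$ nats this describes a function $\bar\lambda\ge\lambda$ on $B$ such that
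\[
\sum_{x\in B}\big(\sqrt{\bar\lambda(x)}-\sqrt{\lambda(x)}\big)^2\le n_B^{1-1/d}.
\]
Let $\bar p$ be $\bar\lambda$ normalized over $\Sigma$. For $0\le y\le z$ we have $y\ln(y/z)-y+z\le2(\sqrt z-\sqrt y)^2$. Therefore
\[
nD(p\|\bar p)\le\sum_x\Big(\lambda\ln\frac{\lambda}{\bar\lambda}-\lambda+\bar\lambda\Big)\le2\sum_Bn_B^{1-1/d}.
\]
The two-part code that describes $\bar p$ and then uses $\bar p^n$ has redundancy at most $C\sum_Bn_B^{1-1/d}$. By concavity this is at most $CK^{1/d}n^{1-1/d}$.

\emph{Lower bound.} Let $r\ge1$ be the least power of two with $r^dK\ge n$. Then $r^dK\le Cn$ and $r\le2n^{1/d}$. Since $m\ge n^{1/d+\varepsilon}$, at least $cK$ boxes have all their sides at least $r$. Start with $\lambda=n/(K|B|)$ on each box $B$. This function drops by a factor of at least two between comparable symbols in different boxes.

Cut each of the large boxes into $r^d$ congruent parts, indexed by $z\in\{1,\ldots,r\}^d$. Some value $t$ of $z_1+\cdots+z_d$ occurs for at least $r^{d-1}/d$ parts. Double $\lambda$ on all parts with a smaller sum, and on an arbitrary selection of the parts with sum $t$. The result is monotonic and has total mass at most $2n$. Its square root is a cube as in Lemma~\ref{lem:cube}, with at least $cKr^{d-1}$ directions. Each direction has
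\[
\|u_i\|^2=(\sqrt2-1)^2\,n/(Kr^d)\in[c,1].
\]
Hence $R_n\ge cKr^{d-1}\ge cK^{1/d}n^{1-1/d}$ for large $n$.
\end{proof}

\section{Summary and Conclusions}

The value of any set of known comparisons between symbol probabilities is governed, up to logarithmic factors, by the combinatorial parameter $\Phi_n$. The same parameter gives the average redundancy, the individual redundancy and the minimax estimation risk. Order restricted ML nearly attains the estimation risk, and it gives an efficient code that nearly attains the average redundancy. A closely related parameter governs isotonic regression. For multidimensional alphabets the average redundancy was found up to constants.

The general result does not determine logarithmic factors. It therefore says little about orders whose chains all have polylogarithmic length, such as the Boolean cube, where $\Phi_n$ is within such factors of $\min\{n,k\}$. The best power of the logarithm in \eqref{main} remains open.

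\appendix

\section{Proof of Theorem~\ref{thm:reg}}\label{ap:reg}

\emph{Lower bound.} Repeat the construction in the proof of Theorem~\ref{thm:low}, using the maximizer in the definition of $\Psi_V$ and including level zero. Then $0\le f_\sigma\le V+1\le2V$, so $f_\sigma/2\in\Theta_V$. Neighboring vertices of this cube are at distance $\|u_i\|/2\le1/2$, and their laws are at total variation distance at most $1/4$. The argument of Lemma~\ref{lem:cube} gives a risk of at least $\sum_i\frac{3}{16}\|u_i/2\|^2\ge\Psi_V/25$.

\emph{Upper bound.} Let $\varphi$ be the standard normal density on $\mathbb R^\Sigma$, and let $S=\int\sup_{\theta\in\Theta_V}\varphi(y-\theta)\,dy$. Put $\Delta=\hat\theta-\theta$. The least squares property gives $\langle Z,\Delta\rangle\ge\|\Delta\|^2/2$. Since $\theta+\Delta/2\in\Theta_V$ and
\[
\ln\frac{\varphi(Y-\theta-\Delta/2)}{\varphi(Y-\theta)}=\frac12\langle Z,\Delta\rangle-\frac18\|\Delta\|^2\ge\frac18\|\Delta\|^2,
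\]
we obtain $E\|\Delta\|^2\le8\ln S$. Like the Poisson sum, $S$ is subadditive over subfamilies and submultiplicative over parts of $\Sigma$.

Now put $\Lambda=\log_2(4kV)$. Lemmas~\ref{lem:sparse} and~\ref{lem:cont} remain valid, as they use only $\Lambda\ge\log_2(2k)$. Run the description of Section~\ref{sec:desc} with $f=\theta$, starting from $V<\gamma\le2V$. Since $h_\gamma\le V/\gamma\le V\sqrt{s(\gamma)}$, inequality \eqref{budget} holds with $\Psi_V$ in place of $\Phi$ and with the sum over all $j\ge0$. Level zero is therefore treated like the other levels, and \eqref{small} is not needed. There are at most $\exp(C\Psi_V\Lambda^4)$ cells.

On $F=F_{\gamma,j}$ we have $\theta=j\gamma+g$, where $g$ is monotonic and $0\le g\le\gamma$. As in \eqref{sets}, the integral for this restriction is at most $E\max_U\exp(\gamma\langle Z,\one_U\rangle)$. Use the chain of Section~\ref{sec:within}, continued until $s_r=1$. Then $D_r=\emptyset$ and $\one_U=\sum_{i=1}^ru_i$. Moreover,
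\[
\ln E\,e^{2^i\gamma\langle Z,u_i\rangle}=8\|u_i\|^2/s_i\le C\Lambda V_i .
\]
This gives \eqref{local} for all $j\ge0$, without the restriction $2^i\le j$. Inequality \eqref{merge} holds with its sums over all $j\ge0$ and $j'\ge0$. Hence $\ln S\le C\Psi_V\Lambda^5$. \hfill$\Box$

\section{Proof of Theorem~\ref{thm:ent}}\label{ap:ent}

We use adaptive dyadic partitions \cite{bs} and tree encoding \cite{cddd}. The main step is a weak type estimate, analogous to the one for wavelet coefficients of functions of bounded variation in \cite{cdpx}. We obtain it by restricting the function to diagonal lines. Constants depend on $d$ and $q$.

Let $g\in\mathcal F_d$, let $\kappa=q(d-1)/d\ge1$, and let $\one=(1,\ldots,1)$. For a dyadic cube $Q=z+[0,\ell]^d\subseteq[0,1]^d$ put
\[
\osc(Q)=g(z)-g(z+\ell\one),\qquad \phi(Q)=\ell^{d/q}\osc(Q).
\]
We claim that for all $\tau>0$,
\begin{equation}\label{weak}
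\#\{Q:\phi(Q)>\tau\}\le C\tau^{-\kappa}.
\end{equation}

Extend $g$ monotonically to $\mathbb R^d$ by projecting each coordinate onto $[0,1]$. For $y\in[-1,1]^{d-1}$ and an interval $J=[t,t']$, put
\[
\nu_y(J)=g\big((y,0)+t\one\big)-g\big((y,0)+t'\one\big).
\]
This quantity is nonnegative and additive in $J$, with total at most one. Let $\mathcal T_y$ be the finite set of dyadic intervals $J\subseteq[-1,1]$ with $|J|\le1$ and $|J|^{d/q}\nu_y(J)>\tau/2$. Every member of $\mathcal T_y$ contains a minimal member, and the minimal members have disjoint interiors. Summing a geometric series over the ancestors of each minimal member gives
\begin{equation}\label{line}
\sum_{J\in\mathcal T_y}|J|^{1-d}\le2\sum_{J\text{ minimal}}|J|^{1-d}\le2\sum_{J\text{ minimal}}\Big(\frac{2\nu_y(J)}{\tau}\Big)^{\kappa}\le2\,(2/\tau)^\kappa .
\end{equation}
The last step uses $\kappa\ge1$.

To a cube $Q$ attach the set of $y$ with $z_i-z_d\le y_i<z_i-z_d+\ell$ for all $i<d$. This set has volume $\ell^{d-1}$. For $y$ in it, monotonicity gives $\nu_y([z_d-\ell,z_d+\ell])\ge\osc(Q)$. If $\phi(Q)>\tau$, one of the two halves of this interval thus belongs to $\mathcal T_y$. A given pair $(y,J)$ arises in this way from at most two cubes, since $J$ determines $\ell$ and leaves two choices for $z_d$, and then $y$ determines $z$. Hence
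\[
\#\{Q:\phi(Q)>\tau\}\le2\int_{[-1,1]^{d-1}}\sum_{J\in\mathcal T_y}|J|^{1-d}\,dy ,
\]
and \eqref{weak} follows from \eqref{line}.

Now let $\tau\le1$. Starting from $[0,1]^d$, split a cube into its $2^d$ children whenever $\phi(Q)>\tau$. By \eqref{weak}, the resulting tree has at most $C\tau^{-\kappa}$ nodes, and its shape is described with one bit per node. At each node $Q$, record the interval $[g(z+\ell\one),g(z)]$, rounded outward to multiples of $\eta_Q=\tau\ell^{-d/q}$.

The record at the root costs $C\ln(2/\tau)$ nats. A child of $Q$ uses a coarser rounding step than $Q$. So, given the record at $Q$, each endpoint of the child's record lies in a known set of at most $C\phi(Q)/\tau$ values. By \eqref{weak},
\[
\sum_{Q:\,\phi(Q)>\tau}\ln\frac{\phi(Q)}\tau=\int_\tau^\infty\#\{Q:\phi(Q)>t\}\,\frac{dt}t\le C\tau^{-\kappa}.
\]
The whole description therefore has at most $C\tau^{-\kappa}$ nats.

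The records at the leaves define functions $\underline g\le g\le\bar g$. On a leaf $Q$ we have $\osc(Q)\le\eta_Q$, so $\bar g-\underline g\le3\eta_Q$ there. Each leaf thus contributes at most $(3\tau)^q$ to $\|\bar g-\underline g\|_{L^q}^q$, and the total is at most $C\tau^{q-\kappa}=C\tau^{q/d}$. Taking $\tau=c\epsilon^d$ gives $\ln N_{[\,]}(\epsilon,q)\le C\epsilon^{-d\kappa}=C\epsilon^{-q(d-1)}$. \hfill$\Box$

\end{document}
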